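\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}

\begin{document}
\title[Sharp moment bounds for parabolic SPDEs]{Parabolic stochastic PDEs on Lipschitz domains with rough initial conditions: sharp moment bounds and a critical noise exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear parabolic stochastic PDEs on a bounded Lipschitz domain, for a divergence form operator with measurable coefficients and Dirichlet or Neumann boundary condition. The noise is white in time, with spatial correlation comparable to $|x|^{-\beta}$. We solve the equation for every initial measure for which the homogeneous solution is finite, and we bound the moments of every order $p\ge2$ from both sides, up to the boundary and with growth rates of matching order. We then decide when the $L^p$-norm of the solution is bounded by a multiple of the homogeneous solution, as it is on $\R^d$. This always holds for $\beta\le3/2$. It can fail for every $\beta>3/2$, and we find the optimal exponent of the failure. As an application, we disprove a conjecture of Candil, Chen and Lee as stated, and we prove its threshold assertion for the second moment of the parabolic Anderson model.
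\end{abstract}
\keywords{Stochastic heat equation; Lipschitz domain; rough initial conditions; diffusion bridges; two-point correlation; intermittency}
\subjclass[2020]{60H15, 35R60, 35K08}
\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the moments of solutions to parabolic stochastic partial differential equations (SPDEs) started from a measure on a bounded Lipschitz domain $U\subset\R^d$. Let $\mathscr L=-\sum_{i,j}\partial_i(a_{ij}(x)\partial_j)$, where the matrix $[a_{ij}]$ is symmetric and measurable, with eigenvalues bounded away from zero and infinity. The equation is
\begin{equation}\label{E:spde}
\partial_tu+\mathscr Lu=\lambda\,\sigma(t,x,u)\,\dot W\quad\text{on }(0,\infty)\times U,\qquad u(0,\cdot)=\nu,
\end{equation}
where $\lambda>0$ and $\nu$ is a non-random, locally finite, signed measure on $U$. The boundary condition is either Dirichlet or Neumann, that is, the form domain of $\mathscr L$ is $H^1_0(U)$ or $H^1(U)$. The next two assumptions are in force throughout.

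\begin{assumption}
The noise $\dot W$ is centered Gaussian with covariance $\delta(t-s)f(x-y)$, where $f$ is nonnegative definite and, for some $0<\beta<2\wedge d$,
\[
C_f^{-1}|x-y|^{-\beta}\le f(x-y)\le C_f|x-y|^{-\beta},\qquad x,y\in U.
\]
\end{assumption}

\begin{assumption}
The function $\sigma$ is non-random and measurable, $\sigma(t,x,0)=0$, and $|\sigma(t,x,u)-\sigma(t,x,v)|\le L_\sigma|u-v|$ for some $L_\sigma>0$.
\end{assumption}

For lower bounds we also require that, for some $l_\sigma>0$,
\begin{equation}\label{E:low}
\text{either}\quad\sigma(t,x,u)\ge l_\sigma|u|\ \text{ for all }t,x,u,\quad\text{or}\quad\sigma(t,x,u)=l_\sigma u\ \text{ for all }t,x,u.
\end{equation}
The case $\sigma(t,x,u)=u$ is the \emph{parabolic Anderson model} (PAM).

Let $G$ be the heat kernel of $\mathscr L$, let $\mu$ be the smallest eigenvalue, and let $\Phi>0$ be the corresponding eigenfunction, normalized in $L^2(U)$. Under the Neumann condition, $\mu=0$ and $\Phi$ is constant. Put
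\[
J(t,x)=\int_UG(t,x,y)\,\nu(\ud y),\qquad\bar J(t,x)=\int_UG(t,x,y)\,|\nu|(\ud y).
\]
By Proposition~\ref{P:G} below, $\bar J$ is finite at one point, or at all points, exactly when
\begin{equation}\label{E:nu}
\int_U\Phi\,\ud|\nu|<\infty.
\end{equation}
No larger class of initial measures can therefore be considered.

For the stochastic heat equation on $\R^d$, the theory of rough initial data \cite{CD,CK,CH} gives
\begin{equation}\label{E:star}
\|u(t,x)\|_p\le C_{T,p,\lambda,\sigma}\,\bar J(t,x),\qquad 0<t\le T,
\end{equation}
with a constant that does not depend on $x$ or $\nu$. Here $\|\cdot\|_p$ is the $L^p(\Omega)$-norm. If $\nu\ge0$, then $\|u(t,x)\|_p\ge\E u(t,x)=J(t,x)$, so \eqref{E:star} is the best bound one can hope for.

Bounded domains with bounded initial data are treated in \cite{FN,Nu,BCH}. The closest work to ours is that of Candil, Chen and Lee \cite{CCL}, who consider \eqref{E:spde} with H\"older coefficients. They obtain solutions for finite measures on Lipschitz domains. In the Dirichlet case they reach \eqref{E:nu} on $C^{1,\alpha}$-domains and on products of such domains. Their upper bounds involve a Gaussian majorant of $G$, which can exceed $G$ by a factor $e^{c/t}$. Their lower bounds come from the second moment. On Lipschitz domains with Dirichlet condition these hold only away from the boundary, and in the Neumann case they rest on a kernel estimate that is verified there for the Laplacian on smooth convex domains.

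More recently, Chen, Neel and Ouyang \cite{CNO} treated the PAM with measure-valued data on compact Riemannian manifolds. Their Theorem~1.1 states a bound of the form \eqref{E:star}, and their method uses the geometry of geodesics. Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK} found the order of the moment Lyapunov exponents of the PAM with bounded data on unbounded metric measure spaces.

We first reach \eqref{E:nu} on all Lipschitz domains, with two-sided bounds in terms of the homogeneous solution at a slightly different time. Our main contribution is to decide whether this change of time can be removed, that is, whether \eqref{E:star} holds. The answer changes at $\beta=3/2$, for the following heuristic reason. A diffusion bridge that covers a distance of order one in a short time $t$ can be squeezed into a tube of width $t$, but it always fluctuates by $\sqrt t$ along the tube. For two such bridges, $\int_0^t|X_s-X_s'|^{-\beta}\ud s$ is then of order $t\cdot t^{1-\beta}\cdot t^{-1/2}=t^{3/2-\beta}$. Gaussian bounds with unmatched constants do not show these fluctuations directly. We obtain them from a semiconvexity property of $t\mapsto\log G(t,x,y)$.

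Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $U$, $\mathscr L$, the boundary condition, $\beta$ and $C_f$. We write $A\asymp B$ for $cB\le A\le CB$, and
\[
\Lambda(s)=s+s^{\frac2{2-\beta}},\qquad\theta=p\lambda^2L_\sigma^2,\qquad\vartheta=(p-1)\lambda^2l_\sigma^2 .
\]
Finally, $\omega=(\beta-1)_+$ if $\beta\ne1$, and $\omega=1/2$ if $\beta=1$.

\subsection{Main results}

All statements cover both boundary conditions, and $\nu$ is always assumed to satisfy \eqref{E:nu}.

\begin{theorem}\label{T:ex}
Equation \eqref{E:spde} has a random field solution $u$. For all $p\ge2$, $\eta\in(0,1]$, $t>0$ and $x\in U$,
\begin{equation}\label{E:up}
\|u(t,x)\|_p\le C\exp\big(Ct\Lambda(\eta^{-\omega/2}\theta)\big)\,e^{\eta\mu t}\bar J((1+\eta)t,x).
\end{equation}
It is the only solution such that, for every $T>0$, $\|u(t,x)\|_2\le C_T\bar J(2t,x)$ on $(0,T]\times U$ for some $C_T<\infty$.
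\end{theorem}

Inserting a Gaussian upper bound for $G$ recovers the moment bounds in \cite[Theorems 1.4 and 1.7, Corollary 1.9]{CCL}, with any Gaussian constant smaller than that of the kernel bound. The next theorem removes the change of time.

\begin{theorem}\label{T:crit}
Let $p\ge2$, $t>0$ and $x\in U$.
\begin{enumerate}
\item[(i)] If $\beta\le3/2$, then
\[
\|u(t,x)\|_p\le Ce^{C(1+t)\Lambda(\theta)}\bar J(t,x).
\]
If $\beta<1$, one may replace $1+t$ by $t$.
\item[(ii)] If $\beta>3/2$, then
\[
\|u(t,x)\|_p\le C\exp\big(Ct\Lambda(\theta)+C\theta^2t^{3-2\beta}\big)\bar J(t,x).
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{T:ex} and~\ref{T:crit} are proved in Section~\ref{S:up}. Neither the threshold $3/2$ nor the exponent $3-2\beta$ can be improved, even for H\"older coefficients.

\begin{theorem}\label{T:counter}
Let $d\ge2$, $3/2<\beta<2$ and $0<\gamma\le1$, and put
\[
\alpha=\frac{4\beta-6-\gamma}{2+\gamma}.
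\]
There are a bounded Lipschitz domain $U$ and an operator $\mathscr L$ with $\gamma$-H\"older coefficients with the following property. Assume \eqref{E:low} and fix $\lambda>0$ and $p>1$. For every sufficiently small $t$ there are $x,y\in U$ such that the solution with $\nu=\delta_y$ satisfies
\begin{equation}\label{E:counter}
\|u(t,x)\|_p\ge c\exp\big(c\,\vartheta^2t^{-\alpha}\big)\,G(t,x,y).
\end{equation}
When $d=2$ and $\gamma=1$, one can take $\mathscr L=-\Delta$ on an annular sector.
\end{theorem}

This is proved in Section~\ref{S:counter}. Since $\alpha\uparrow2\beta-3$ as $\gamma\downarrow0$, we conclude that \emph{\eqref{E:star} holds for all Lipschitz domains and all operators $\mathscr L$ if and only if $\beta\le3/2$}. We do not settle the corresponding question for the Laplacian alone in the range $3/2<\beta\le7/4$; see Table~\ref{Tb}.

\begin{table}[ht]
\caption{Validity of \eqref{E:star} on bounded Lipschitz domains.}\label{Tb}
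\begin{tabular}{|c|c|c|}\hline
& General $\mathscr L$ & $\mathscr L=-\Delta$, $d=2$\\\hline
$\beta\le3/2$ & always holds & always holds\\
$3/2<\beta\le7/4$ & can fail & not decided here\\
$7/4<\beta<2$ & can fail & can fail\\\hline
\end{tabular}
\end{table}

We turn to lower bounds. For fixed $\eta$ and $p\ge2$, the following growth rate matches that of \eqref{E:up} in both $p$ and $\lambda$.

\begin{theorem}\label{T:low}
Assume \eqref{E:low} and $\nu\ge0$. For all $p>1$, $\eta\in(0,1/2]$, $t>0$ and $x\in U$,
\[
\|u(t,x)\|_p\ge c\,e^{c\eta t\Lambda(\vartheta)}\,e^{-\eta\mu t}J((1-\eta)t,x).
\]
\end{theorem}

Upper bounds for the two-point correlation follow from Theorems~\ref{T:ex} and~\ref{T:crit} by the Cauchy--Schwarz inequality, with no sign condition on $u$. For the converse, let $\mathcal E_2$ be the quadratic form of $\mathscr L_x+\mathscr L_{x'}$ on $L^2(U^2)$, and set
\[
\Gamma(\lambda)=\sup_{\|\psi\|_{L^2(U^2)}=1}\Big\{\lambda^2\iint_{U^2}f(x-x')\psi(x,x')^2\,\ud x\,\ud x'-\mathcal E_2(\psi)\Big\},
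\]
where $\psi$ ranges over the form domain. Formulas of this type on $\R^d$ appear in \cite{HLN}.

\begin{theorem}[Two-point correlation]\label{T:corr}
Assume \eqref{E:low} and $\nu\ge0$, and let $x,x'\in U$.
\begin{enumerate}
\item[(i)] For all $\eta\in(0,1/2]$ and $t>0$,
\[
\E[u(t,x)u(t,x')]\ge c\,e^{c\eta t\Lambda(\lambda^2l_\sigma^2)-2\eta\mu t}\,e^{-C\frac{|x-x'|^2}{\eta t}}J((1-\eta)t,x)\,J((1-\eta)t,x').
\]
\item[(ii)] The function $\Gamma$ is finite. For the PAM and $t\ge1$, with constants that also depend on $\lambda$,
\[
\E[u(t,x)u(t,x')]\asymp e^{\Gamma(\lambda)t}\,\Phi(x)\Phi(x')\Big(\int_U\Phi\,\ud\nu\Big)^2.
\]
In general, the lower bound holds with $\Gamma(\lambda l_\sigma)$ in place of $\Gamma(\lambda)$, and a constant depending on $\lambda l_\sigma$.
\end{enumerate}
\end{theorem}

Theorems~\ref{T:low} and~\ref{T:corr} are proved in Section~\ref{S:low}.

\subsection{Outline of the paper}

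Section~\ref{S:app} contains an example and the application to intermittency. Section~\ref{S:pre} collects the heat kernel estimates that we need. The key estimates, on diffusion bridges, are in Section~\ref{S:bridge}. Sections~\ref{S:up} and~\ref{S:low} give the upper and lower bounds, and Section~\ref{S:counter} constructs the counterexamples.

\section{Examples and applications}\label{S:app}

\subsection{Rough initial conditions near a corner}

\begin{example}
Let $U=\{re^{i\phi}:0<r<1,\ 0<\phi<\phi_0\}$, where $0<\phi_0<2\pi$, and let $\mathscr L=-\Delta$ with Dirichlet condition. This domain is not $C^{1,\alpha}$. Separation of variables gives $\Phi\asymp r^{\pi/\phi_0}(1-r)\sin(\pi\phi/\phi_0)$. Hence $\nu(\ud x)=|x|^{-b}\ud x$ is admissible exactly when $b<2+\pi/\phi_0$, whereas it is finite only when $b<2$.
\end{example}

\subsection{Intermittency}

As in \cite{CCL}, we call $u$ \emph{fully intermittent} if, at every $x$, all moments grow at most exponentially in $t$ and $\liminf_{t\to\infty}t^{-1}\log\E[u(t,x)^2]>0$. Conjecture~2.7 of \cite{CCL} concerns the Dirichlet case. It predicts a number $\lambda^*>0$ such that $u$ is fully intermittent for $\lambda>\lambda^*$, while for $\lambda<\lambda^*$ it is not, and all its moments are bounded in time.

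\begin{theorem}\label{T:int}
Assume \eqref{E:low}, $\nu\ge0$ and $\nu\ne0$.
\begin{enumerate}
\item[(i)] For all $\lambda>0$, $p\ge2$, $t\ge1$ and $x\in U$,
\[
c\,e^{t(c\Lambda(\vartheta)-\mu)}\le\frac{\|u(t,x)\|_p}{\Phi(x)\int_U\Phi\,\ud\nu}\le Ce^{t(C\Lambda(\theta)-\mu)}.
\]
Thus, for every $\lambda>0$, all moments of high enough order grow exponentially, and the conjecture is false as stated. Under the Neumann condition, $u$ is fully intermittent for every $\lambda>0$.
\item[(ii)] Under the Dirichlet condition, the number
\[
\lambda_*=\inf_{0\ne\psi\in H_0^1(U^2)}\Big(\frac{\mathcal E_2(\psi)}{\iint f(x-x')\psi^2\,\ud x\,\ud x'}\Big)^{1/2}
\]
is positive, and $u$ is fully intermittent if $\lambda l_\sigma>\lambda_*$. For the PAM, $\E[u(t,x)^2]$ decays exponentially if $\lambda<\lambda_*$, stays between two positive constants for $t\ge1$ if $\lambda=\lambda_*$, and grows exponentially if $\lambda>\lambda_*$.
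\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{P:G} gives $J(t,x)\asymp e^{-\mu t}\Phi(x)\int\Phi\,\ud\nu$ for $t\ge1/2$. So (i) follows from Theorem~\ref{T:ex} with $\eta=1$ and Theorem~\ref{T:low} with $\eta=1/2$.

The function $\Gamma$ is a finite supremum of affine functions of $\lambda^2$ whose slopes are bounded below by a positive constant. It is therefore continuous and strictly increasing on $(0,\infty)$. By definition, $\Gamma(\lambda)\le0$ exactly when $\lambda\le\lambda_*$. By (i) and Theorem~\ref{T:corr}(ii), $\Gamma(\lambda)<0$ for small $\lambda$. Hence $\lambda_*>0$ is the unique zero of $\Gamma$, and Theorem~\ref{T:corr}(ii) gives (ii).
\end{proof}

For nonlinear $\sigma$, we do not decide whether the second moment has a single threshold.

\section{Preliminaries}\label{S:pre}

\subsection{Mild solutions}

A \emph{random field solution} of \eqref{E:spde} is an adapted, jointly measurable field $u$ such that, for every $t>0$ and $x\in U$,
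\begin{equation}\label{E:mild}
u(t,x)=J(t,x)+\lambda\int_0^t\!\!\int_UG(t-s,x,z)\sigma(s,z,u(s,z))\,W(\ud s,\ud z)\quad\text{a.s.},
\end{equation}
where the integral exists in $L^2(\Omega)$ in the sense of Walsh \cite{Wa}. As usual, stochastic convolutions are taken in jointly measurable, adapted versions.

\subsection{Heat kernel estimates}

We use the ground state transform
\[
m(\ud x)=\Phi(x)^2\ud x,\qquad q_t(x,y)=\frac{e^{\mu t}G(t,x,y)}{\Phi(x)\Phi(y)},\qquad V(x,r)=m(U\cap B(x,r)).
\]
Then $m$ is a probability measure, and $q_t$ is a symmetric Markov transition density with respect to $m$. For a finite measure $\chi$, write $Q_t\chi(x)=\int q_t(x,y)\chi(\ud y)$. With $\hat\nu=\Phi|\nu|$, we have $\bar J(t,x)=e^{-\mu t}\Phi(x)Q_t\hat\nu(x)$.

\begin{proposition}\label{P:G}
For all $x,y\in U$ and $t,r>0$, we have $V(x,2r)\le CV(x,r)$ and
\begin{equation}\label{E:gauss}
\frac{c}{V(x,\sqrt t)}e^{-C|x-y|^2/t}\le q_t(x,y)\le\frac{C}{V(x,\sqrt t)}e^{-c|x-y|^2/t}.
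\end{equation}
Moreover,
\begin{equation}\label{E:phi}
\Phi(x)^2\le Cr^{-d}V(x,r)\quad\text{and}\quad|U\cap B(x,r)|\ge cr^d\qquad\text{for }r\le1.
\end{equation}
\end{proposition}

\begin{proof}
A bounded Lipschitz domain is a uniform domain, so its inner distance is comparable to the Euclidean one. For bounded $t$, doubling and \eqref{E:gauss} are due to Lierl and Saloff-Coste \cite[Sections 6 and 7]{LS} in the Dirichlet case, and to Gyrya and Saloff-Coste \cite[Chapter 3]{GS} in the Neumann case. They give $q_1\asymp1$, and hence $q_t\asymp1$ for all $t\ge1$. The volume bound in \eqref{E:phi} follows from the interior cone condition, and it implies the first bound in the Neumann case. In the Dirichlet case, combine the lower bound in \eqref{E:gauss} with Nash's estimate $G(r^2,x,x)\le Cr^{-d}$.
\end{proof}

\begin{remark}
Outside Theorem~\ref{T:counter}, we use the Lipschitz property only through this proposition. By the same references, the other theorems therefore hold on every bounded uniform domain, such as the interior of the von Koch snowflake.
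\end{remark}

\begin{lemma}\label{L:basic}
There is a constant $K\ge2$ such that, for all $t>0$ and $x,x',y\in U$,
\begin{gather}
e^{c|x-y|^2/t}q_t(x,y)\le Ce^{C|x-x'|^2/t}q_{Kt}(x',y),\label{E:A}\\
q_t(x,y)\le Ce^{C|x-x'|^2/\delta}q_{t+(K-1)\delta}(x',y)\qquad(0<\delta<t),\label{E:move}\\
q_s(x,y)\ge ce^{-C|x-y|^2/t}q_t(x,y)\qquad(t/2\le s\le2t),\label{E:B}\\
(\partial_tq_t(x,y))^2\le Ct^{-2}q_t(x,y)\,q_{Kt}(x,y).\label{E:fisher}
\end{gather}
\end{lemma}

\begin{proof}
For every large $K$, \eqref{E:A} follows from doubling, from \eqref{E:gauss} with the volume taken at $y$, and from $|x'-y|^2\le2|x-x'|^2+2|x-y|^2$. Applying it to the first factor in $q_t(x,y)=\int q_\delta(x,z)q_{t-\delta}(z,y)m(\ud z)$ gives \eqref{E:move}. The bound \eqref{E:B} is immediate from \eqref{E:gauss}.

For \eqref{E:fisher} we use the standard analyticity argument; see \cite{Da}. By the eigenfunction expansion, $\varphi(s)=q_s(x,y)$ is analytic for $\operatorname{Re}s>0$, and $|\varphi(s)|^2\le q_{\operatorname{Re}s}(x,x)q_{\operatorname{Re}s}(y,y)$. Thus $|\varphi|\le A_0:=C(V(x,\sqrt t)V(y,\sqrt t))^{-1/2}$ on the disc $|s-t|\le t/2$. On its real diameter, $|\varphi|\le A_0e^{-c|x-y|^2/t}$. The two-constants theorem in each half-disc extends the latter bound, with a smaller $c$, to $|s-t|\le t/3$. Cauchy's estimates, doubling and \eqref{E:gauss} now give, for large $K$,
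\[
\varphi(s)+t^2|\varphi''(s)|\le A:=Cq_{Kt}(x,y)\qquad\text{for real $s$ with }|s-t|\le t/4.
\]
Since $\varphi\ge0$, Taylor's formula yields $|\varphi'(t)|\le\varphi(t)/h+Ah/(2t^2)$ for $0<h\le t/4$. Take $h=(t/4)\sqrt{\varphi(t)/A}$.
\end{proof}

Let $X$ be the diffusion with transition density $q$, and let $\bP_x$ be its law when started at $x$. Let $\bP^t_{x,y}$ be the law of its bridge from $x$ to $y$ of duration $t$. Under $\bP^t_{x,y}$, the density of $X_s$ with respect to $m$ is
\[
b_s(z)=q_s(x,z)q_{t-s}(z,y)/q_t(x,y),
\]
and the time reversal of $X$ has law $\bP^t_{y,x}$. We call $|x-y|/t$ the \emph{speed} of the bridge. Boldface expectations refer to $X$, and $\E$ refers to the noise.

\section{Estimates for diffusion bridges}\label{S:bridge}

\subsection{Dependence of the heat kernel on time}

The following lemma is in the spirit of the Li--Yau inequalities \cite{LY}, but it uses no curvature and no regularity of the coefficients. All three bounds have the correct order for the Gaussian kernel.

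\begin{lemma}\label{L:time}
Fix $x,y\in U$, write $q_t=q_t(x,y)$, and put $N=1+|x-y|^2/t$. For all $t>0$,
\begin{enumerate}
\item[(i)] $|\log q_{t+h}-\log q_t|\le C(1+hN/t)$ for $h\ge0$;
\item[(ii)] $q_{t-h}\le C\exp(-ch|x-y|^2/t^2)\,q_t$ for $0\le h\le t/2$;
\item[(iii)] $\partial_t^2\log q_t\ge-CN/t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $n\ge1$, put $\tau=t/n$. Under $\bP^t_{x,y}$, let $Z_i=X_{i\tau}$ and $D_i=|Z_i-Z_{i-1}|^2/\tau$. The Chapman--Kolmogorov equation gives
\begin{equation}\label{E:swap}
\bE\Big[\frac{q_s(Z_{i-1},Z_i)}{q_\tau(Z_{i-1},Z_i)}\Big]=\frac{q_{t-\tau+s}}{q_t},\qquad s>0,\quad1\le i\le n.
\end{equation}

(i) Take $n=\lceil N\rceil$. Applying \eqref{E:A} to every step, and then \eqref{E:gauss}, we get
\[
\bE\exp\Big(c\sum_iD_i\Big)\le C^nq_{Kt}/q_t\le e^{Cn}.
\]
By Jensen's inequality, $\bE D_i\le C$ for some $i$. For this $i$, \eqref{E:swap}, \eqref{E:B} and Jensen's inequality give $q_{t+h}\ge cq_t$ whenever $|h|\le\tau/2$. This covers $|h|\le\delta(t):=t/(4N)$. The function $\delta(t)=t^2/(4t+4|x-y|^2)$ is increasing. Hence $q_{t'}\asymp q_{t''}$ whenever $t\le t'\le t''\le t'+\delta(t)$, and (i) follows by iteration.

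(ii) Put $R^2=|x-y|^2/t$. For any $n$, the Cauchy--Schwarz inequality gives $\sum_iD_i\ge R^2$, so $\bE D_i\ge R^2/n$ for some $i$. By \eqref{E:swap} with $s=K\tau$, \eqref{E:A} and Jensen's inequality,
\[
q_{t(1+(K-1)/n)}\ge c\,e^{cR^2/n}q_t.
\]
Fix $M$ so large that the factor $ce^{cR^2/n}$ is at least $e$ when $R^2/n\ge M$. If $R^2\le2M$, then (ii) follows from (i). Otherwise, take $n=\lfloor R^2/M\rfloor$ and $s_j=(t-h)(1+(K-1)/n)^j$. The displayed inequality, used at time $s_j$, shows that $q_{s_{j+1}}\ge e\,q_{s_j}$ as long as $s_j\le t$. For such $j$ we also have $s_{j+1}-s_j\le Ct/R^2$. The last $j$ with $s_j\le t$ thus satisfies $j+1\ge chR^2/t$, and $q_{s_j}\le Cq_t$ by (i). Therefore $q_{t-h}\le e^{-j}q_{s_j}\le Ce^{-chR^2/t}q_t$.

(iii) Take $n=\lceil N\rceil+1$, and let $S_i=\partial_s\log q_s(Z_{i-1},Z_i)|_{s=\tau}$. We differentiate the $n$-step Chapman--Kolmogorov equation in the durations of steps $i$ and $j\ne i$. This is allowed because the kernels and their time derivatives are bounded for times near $\tau$. We obtain $\bE S_i=\partial_tq_t/q_t$ and $\bE[S_iS_j]=\partial_t^2q_t/q_t$, that is,
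\[
\operatorname{Cov}(S_i,S_j)=\partial_t^2\log q_t\qquad(i\ne j).
\]
By \eqref{E:fisher}, \eqref{E:swap} and (i), $\bE S_i^2\le C\tau^{-2}q_{t+(K-1)\tau}/q_t\le C\tau^{-2}$. Consequently,
\[
0\le\operatorname{Var}\Big(\sum_iS_i\Big)\le Cn\tau^{-2}+n(n-1)\,\partial_t^2\log q_t,
\]
which proves (iii).
\end{proof}

\subsection{Anti-concentration}

The next lemma says that a bridge is always spread over a length $\sqrt s$ in one direction, whatever its speed.

\begin{lemma}\label{L:anti}
Let $0<s\le t/2$, $v=|x-y|/t$ and $\eps=\sqrt s\wedge v^{-1}$.
\begin{enumerate}
\item[(i)] $\bP^t_{x,y}(|X_s-z_0|\le r)\le Cr/\sqrt s$ for all $z_0\in\R^d$ and $r\ge\eps$.
\item[(ii)] If $s\le1$, the Lebesgue density of $X_s$ under $\bP^t_{x,y}$ is at most $C\eps^{1-d}/\sqrt s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $N/t=1/t+v^2\le2\eps^{-2}$. By \eqref{E:A} and Lemma~\ref{L:time}(i),
\begin{equation}\label{E:tail}
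\bE^t_{x,y}\,e^{c|X_s-x|^2/s}\le C\,\frac{q_{t+(K-1)s}(x,y)}{q_t(x,y)}\le Ce^{Cs/\eps^2}.
\end{equation}

(i) The claim is trivial if $\eps=\sqrt s$, so assume that $\eps=1/v<\sqrt s$. Let $B=\{z\in U:|z-z_0|\le r\}$, $\Delta=\eps\sqrt s/8$ and $I=[s-\Delta,s+\Delta]\subset[7s/8,9s/8]$.

\emph{Step 1: averaging in time.} By \eqref{E:tail}, for a large constant $M$,
\[
\bP^t_{x,y}(|X_s-x|>Ms/\eps)\le Ce^{-s/\eps^2}\le C\eps/\sqrt s.
\]
Suppose that $|z-x|\le Ms/\eps$. Then also $|z-y|\le Ct/\eps$. Applying Lemma~\ref{L:time}(iii) to both factors in the numerator of $b_{s'}(z)$, we find
\[
\partial_{s'}^2\log b_{s'}(z)\ge-\frac{C}{s\eps^2}\ge-\frac C{\Delta^2},\qquad s'\in I.
\]
Hence, for $0\le h\le\Delta$,
\[
b_s(z)\le C\sqrt{b_{s+h}(z)b_{s-h}(z)}\le C\big(b_{s+h}(z)+b_{s-h}(z)\big).
\]
Averaging over $h$ and integrating over $z$ gives
\begin{equation}\label{E:avg}
\bP^t_{x,y}(X_s\in B)\le\frac{C\eps}{\sqrt s}+\frac C\Delta\,\bE^t_{x,y}\int_I\mathbf 1_B(X_{s'})\,\ud s'.
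\end{equation}

\emph{Step 2: the occupation time.} Let $B_1=\{z\in B:|z-y|\ge|x-y|/2\}$, $B_2=B\setminus B_1$ and $O_i=\int_I\mathbf 1_{B_i}(X_{s'})\ud s'$. Fix $s_1\in I$, $z\in B_1$ and $0<h\le2\Delta$. Given $X_{s_1}=z$, the future of $X$ is a bridge from $z$ to $y$, of duration $t'=t-s_1\ge2h$ and speed at least $1/(2\eps)$. For $z'\in B$, \eqref{E:move} with $\delta=h/(2K-2)$ and Lemma~\ref{L:time}(ii) give
\[
q_{t'-h}(z',y)\le Ce^{Cr^2/h}q_{t'-h/2}(z,y)\le Ce^{Cr^2/h-ch/\eps^2}q_{t'}(z,y).
\]
Integrating against $q_h(z,z')m(\ud z')$, we get
\[
\bP^t_{x,y}(X_{s_1+h}\in B\mid X_{s_1}=z)\le1\wedge Ce^{Cr^2/h-ch/\eps^2}.
\]
Since $r\ge\eps$, the integral of the right-hand side over $h>0$ is at most $Cr\eps$. Therefore
\[
(\bE O_1)^2\le\bE O_1^2\le Cr\eps\,\bE O_1,
\]
so $\bE O_1\le Cr\eps$. If $z\in B_2$, then $|z-x|\ge|x-y|/2$. Given $X_{s_1}=z$, the reversed past is a bridge from $z$ to $x$, of duration $s_1\ge2h$ and speed at least $1/(2\eps)$. The same argument, conditioning on the later of the two times, gives $\bE O_2\le Cr\eps$. Now (i) follows from \eqref{E:avg}.

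(ii) Put $h=(K-1)\eps^2/2$, $\tilde s=s+h$ and $\tilde t=t+2h$. If $|z-z'|\le\eps$, then \eqref{E:move} with $\delta=\eps^2/2$ gives
\[
q_s(x,z)q_{t-s}(z,y)\le Cq_{\tilde s}(x,z')q_{\tilde t-\tilde s}(z',y).
\]
Also $q_{\tilde t}(x,y)\le Cq_t(x,y)$, by Lemma~\ref{L:time}(i). We integrate over $z'$ and apply (i) at $(\tilde s,\tilde t)$, where the scale $\tilde\eps$ satisfies $\eps\le\tilde\eps\le C\eps$. This yields
\[
b_s(z)V(z,\eps)\le C\,\bP^{\tilde t}_{x,y}(|X_{\tilde s}-z|\le\eps)\le C\eps/\sqrt s.
\]
The Lebesgue density is $b_s\Phi^2$, so \eqref{E:phi} finishes the proof.
\end{proof}

\begin{proposition}\label{P:bridge}
Let $0<s<t$, $\bar s=s\wedge(t-s)$ and $v=|x-y|/t$. For all $z_0\in\R^d$,
\[
\bE^t_{x,y}|X_s-z_0|^{-\beta}\le C(1\wedge\bar s)^{-\beta/2}(1+v^2\bar s)^{\omega/2}.
\]
\end{proposition}

\begin{proof}
By time reversal we may assume that $s\le t/2$. If $s\ge1$, then $b_s\Phi^2\le C$, and the claim holds because $\beta<d$. If $s<1$, use Lemma~\ref{L:anti}(ii) on $B(z_0,\eps)$ and Lemma~\ref{L:anti}(i) outside it. The expectation is at most
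\[
\frac{C\eps^{1-\beta}}{\sqrt s}+C\int_\eps^\infty r^{-\beta-1}\Big(1\wedge\frac r{\sqrt s}\Big)\ud r\le Cs^{-\beta/2}\Big(\frac{\sqrt s}\eps\Big)^\omega.
\]
It remains to note that $s/\eps^2\le1+v^2s$.
\end{proof}

\section{Upper bounds for the moments}\label{S:up}

For a function $\rho$ on $(0,\infty)\times U^2$, define
\[
\mathcal T\rho(t,x,x')=\int_0^t\ud s\iint_{U^2}q_{t-s}(x,z)q_{t-s}(x',z')f(z-z')\rho(s,z,z')\,m(\ud z)m(\ud z').
\]
We write $(w\otimes w')(t,x,x')=w(t,x)w'(t,x')$. Exponential weights in time are a standard device \cite{FK}. Here we also dilate time, and the dilation pays for the speed of the bridges.

\begin{lemma}\label{L:T}
Let $\chi,\chi'$ be finite nonnegative measures on $U$, $\eta\in(0,1]$ and $\kappa>0$. Put $w(t,x)=e^{\kappa t}Q_{(1+\eta)t}\chi(x)$, and define $w'$ from $\chi'$ in the same way. Then $Q_t\chi(x)\le Cw(t,x)$, and
\[
\mathcal T(w\otimes w')\le C\eta^{-\omega/2}\big(\kappa^{-1}+\kappa^{\beta/2-1}\big)\,w\otimes w'.
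\]
\end{lemma}

\begin{proof}
Let $0\le s<t$ and $v=|x-y|/t$. By Lemma~\ref{L:time}(ii),
\begin{equation}\label{E:gain}
q_{t+\eta s}(x,y)\le Ce^{-c\eta v^2(t-s)}q_{(1+\eta)t}(x,y).
\end{equation}
The case $s=0$ gives the first claim. For $s>0$, put $k(s)=(1\wedge s\wedge(t-s))^{-\beta/2}$. Proposition~\ref{P:bridge} and \eqref{E:gain} give
\begin{align*}
\int_Uq_{t-s}(x,z)q_{(1+\eta)s}(z,y)f(z-z')m(\ud z)&=q_{t+\eta s}(x,y)\,\bE^{t+\eta s}_{x,y}f(X_{t-s}-z')\\
&\le Ck(s)\big(1+v^2(t-s)\big)^{\omega/2}e^{-c\eta v^2(t-s)}q_{(1+\eta)t}(x,y)\\
&\le Ck(s)\,\eta^{-\omega/2}q_{(1+\eta)t}(x,y),
\end{align*}
uniformly in $z'\in U$. Integrate this against $\chi(\ud y)$. The remaining $z'$-integral is $Q_{t+\eta s}\chi'(x')$, which is at most $CQ_{(1+\eta)t}\chi'(x')$ by \eqref{E:gain}. Finally,
\[
\int_0^te^{-2\kappa(t-s)}k(s)\,\ud s\le2\int_0^\infty e^{-2\kappa r}(1\wedge r)^{-\beta/2}\ud r\le C\big(\kappa^{-1}+\kappa^{\beta/2-1}\big).\qedhere
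\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:ex}}

Put $\hat u=e^{\mu t}u/\Phi$ and $\hat\sigma(s,z,r)=e^{\mu s}\Phi(z)^{-1}\sigma(s,z,e^{-\mu s}\Phi(z)r)$. Then $\hat\sigma$ has the same constants $L_\sigma$ and $l_\sigma$ as $\sigma$, and \eqref{E:mild} becomes $\hat u=Q_t(\Phi\nu)+\mathcal S\hat u$, where
\[
\mathcal SY(t,x)=\lambda\int_0^t\!\!\int_Uq_{t-s}(x,z)\hat\sigma(s,z,Y(s,z))\Phi(z)^2\,W(\ud s,\ud z).
\]
Let $Y,Y'$ be adapted measurable fields, and put $\delta(s,z)=\|Y(s,z)-Y'(s,z)\|_p$. Burkholder's inequality in the form $\|M_t\|_p^2\le4p\|\langle M\rangle_t\|_{p/2}$ \cite[Theorem B.1]{Kh}, followed by Minkowski's inequality, gives
\[
\|\mathcal SY(t,x)-\mathcal SY'(t,x)\|_p^2\le4\theta\,\mathcal T(\delta\otimes\delta)(t,x,x).
\]
Take $w$ as in Lemma~\ref{L:T}, with $\chi=\hat\nu$ and $\kappa=C\Lambda(\eta^{-\omega/2}\theta)$ for a large $C$. The lemma then shows that $\delta\le Aw$ implies $\|\mathcal SY-\mathcal SY'\|_p\le Aw/2$, for any $A\ge0$. Moreover, $\mathcal S0=0$ and $|Q_t(\Phi\nu)|\le Cw$.

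The Picard iterates, which do not depend on $p$ or $\eta$, therefore converge geometrically in the weighted norm $\sup_{t,x}\|\cdot\|_p/w$ to a solution with $\|\hat u(t,x)\|_p\le Cw(t,x)$. This is \eqref{E:up}. The same contraction on $(0,T]$, with $p=2$ and $\eta=1$, proves uniqueness. (If $\nu=0$, then $u=0$ and there is nothing to prove.)\qed

\subsection{Proof of Theorem~\ref{T:crit}}

Since $U$ is bounded, Lemma~\ref{L:time}(i) gives $q_{(1+\eta)t}\le Ce^{C\eta/t}q_t$. So \eqref{E:up} implies
\begin{equation}\label{E:opt}
\|u(t,x)\|_p\le C\exp\big(C\eta/t+Ct\Lambda(\eta^{-\omega/2}\theta)\big)\bar J(t,x)\qquad\text{for all }\eta\in(0,1].
\end{equation}
For $t\ge1$, the choice $\eta=1$ proves all the assertions. Let $t<1$.

(i) If $\beta<1$, then $\omega=0$ and we let $\eta\to0$. If $1\le\beta\le3/2$, then $\omega\le2-\beta$, and the choice $\eta=t$ gives
\[
t\Lambda(t^{-\omega/2}\theta)\le t^{1-\omega/(2-\beta)}\Lambda(\theta)\le\Lambda(\theta).
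\]

(ii) Here $\omega=\beta-1$. Take $\eta=1\wedge\theta^2t^{4-2\beta}$, so that $\eta/t\le\theta^2t^{3-2\beta}$. If $\eta=1$, we are done. If $\eta<1$, then $t(\eta^{-\omega/2}\theta)^{2/(2-\beta)}=\theta^2t^{3-2\beta}$, and we conclude by using $\Lambda(s)\le1+2s^{2/(2-\beta)}$.\qed

\section{Lower bounds and the two-point correlation function}\label{S:low}

\subsection{Two lemmas}

We test the solution against a Gaussian exponential and then confine the diffusion to a ball. For the PAM, this strategy is used in \cite{BCCK}, where the test is attributed to \cite{CDOT}. The following version allows nonlinear $\sigma$ and rough data.

\begin{lemma}\label{L:test}
Assume \eqref{E:low} and $\nu\ge0$. Let $g\ge0$ be bounded and measurable on $[0,t]\times U$. Put
\begin{gather*}
F(s,z)=\lambda l_\sigma\int_Uf(z-z')g(s,z')\,\ud z',\qquad\|g\|_f^2=\int_0^t\!\!\iint_{U^2}g(s,z)f(z-z')g(s,z')\,\ud z\,\ud z'\,\ud s,\\
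G^F(t,x,y)=G(t,x,y)\,\bE^t_{x,y}\exp\Big(\int_0^tF(t-s,X_s)\,\ud s\Big).
\end{gather*}
Then, for every $p>1$,
\[
\|u(t,x)\|_p\ge\exp\Big(-\frac{\|g\|_f^2}{2(p-1)}\Big)\int_UG^F(t,x,y)\,\nu(\ud y).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the exponential martingale with $Z_s=1+\int_0^s\int_UZ_rg(r,z)W(\ud r,\ud z)$, and put $\varphi(s,z)=\E[u(s,z)Z_s]$. In both cases of \eqref{E:low} we have $\sigma(s,z,u)\ge l_\sigma u$. Since $Z$, $f$ and $g$ are nonnegative, It\^o's isometry gives
\[
\varphi(t',x)\ge J(t',x)+\int_0^{t'}\!\!\int_UG(t'-s,x,z)F(s,z)\varphi(s,z)\,\ud z\,\ud s,\qquad0<t'\le t.
\]
The function $F$ is bounded, and $|\varphi(s,z)|\le AJ(2s,z)$ on $(0,t]\times U$ for some $A<\infty$, by Theorem~\ref{T:ex}. After $n$ iterations, the remainder is therefore at most
\[
A\,\frac{(t\|F\|_\infty)^n}{n!}\sup_{s\le t}J(t+s,x),
\]
which tends to zero. The resulting series is the expansion of $\int G^F(t,x,y)\nu(\ud y)$ in powers of $F$. To finish, apply H\"older's inequality to $\varphi(t,x)$, using $\|Z_t\|_{p/(p-1)}=\exp(\|g\|_f^2/(2(p-1)))$.
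\end{proof}

\begin{lemma}\label{L:conf}
Let $x,x'\in U$, $T>0$, and $r=\sqrt{T/(2n)}$ for an integer $n\ge1$. Let $E$ be the event that $X_{jr^2}\in B(x,r)$ for all integers $n\le j\le2n$. Then
\[
\bP_{x'}(E)\ge e^{-CT/r^2-C|x-x'|^2/T},\qquad\bE_{x'}\big[|X_s-x|\bigm|E\big]\le Cr\quad\text{for }T/2\le s\le T.
\]
\end{lemma}

\begin{proof}
By \eqref{E:gauss} and doubling,
\[
\bP_{x'}(X_{T/2}\in B(x,r))\ge ce^{-C|x-x'|^2/T}\,\frac{V(x,r)}{V(x,\sqrt T)}\ge cn^{-C}e^{-C|x-x'|^2/T}.
\]
Likewise, each later step stays in $B(x,r)$ with probability at least $c$. This gives the first bound. Given the values $X_{jr^2}$, the path between two consecutive times is a bridge of duration $r^2$ with endpoints in $B(x,r)$. The second bound follows from \eqref{E:tail}, applied from the nearer endpoint.
\end{proof}

\subsection{Proof of Theorem~\ref{T:low}}

Put $T=\eta t/K$, so that $T<(1-\eta)t$. By \eqref{E:move} with $\delta=T$,
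\begin{equation}\label{E:end}
Q_{t-T}\hat\nu(z)\ge ce^{-C|z-x|^2/T}Q_{(1-\eta)t}\hat\nu(x),\qquad x,z\in U.
\end{equation}
We may assume that $\nu\ne0$. Let $\mathcal R=\|\hat u(t,x)\|_p/Q_{(1-\eta)t}\hat\nu(x)$. We must show that $\mathcal R\ge ce^{cT\Lambda(\vartheta)}$. Below, $A=c_0(p-1)\lambda l_\sigma$, where $c_0$ is a small constant.

First take $g\equiv A$ in Lemma~\ref{L:test}. Then $F\ge c\lambda l_\sigma A$ and $\|g\|_f^2\le CA^2t$. Together with Lemma~\ref{L:time}(ii), this gives
\begin{equation}\label{E:lin}
\mathcal R\ge ce^{c\vartheta T}.
\end{equation}

Next, let $r=\sqrt{T/(2n)}\le1$ and $B=U\cap B(x,r)$. Take $g(s,\cdot)=A\mathbf 1_B/|B|$ for $t-T\le s\le t-T/2$, and $g=0$ at other times. By \eqref{E:phi}, $\|g\|_f^2\le CA^2Tr^{-\beta}$. Also,
\[
F(t-s,z)\ge c\lambda l_\sigma A(r+|z-x|)^{-\beta},\qquad T/2\le s\le T.
\]
In terms of $X$, Lemma~\ref{L:test} reads
\[
\|\hat u(t,x)\|_p\ge e^{-\|g\|_f^2/(2(p-1))}\,\bE_x\Big[\exp\Big(\int_0^TF(t-s,X_s)\ud s\Big)Q_{t-T}\hat\nu(X_T)\Big].
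\]
Restrict to the event $E$ of Lemma~\ref{L:conf}, and use \eqref{E:end}. Jensen's inequality under $\bP_x(\cdot\mid E)$, applied to the exponential and to $s\mapsto(r+s)^{-\beta}$, gives
\begin{equation}\label{E:ball}
\mathcal R\ge c\exp\big(T(c_1\vartheta r^{-\beta}-C_1r^{-2})\big)
\end{equation}
for some constants $c_1,C_1$.

Define $r_*$ by $c_1\vartheta r_*^{2-\beta}=4C_1$. If $r_*^2\le1\wedge(T/2)$, we can choose $n$ so that $r_*^2/2\le r^2\le r_*^2$. Then \eqref{E:ball} gives $\mathcal R\ge c\exp(cT\vartheta^{2/(2-\beta)})$, and we take the geometric mean of this bound and \eqref{E:lin}. Otherwise $T\vartheta^{2/(2-\beta)}\le C(1+T\vartheta)$, and \eqref{E:lin} suffices.\qed

\subsection{Proof of Theorem~\ref{T:corr}}

Here $\vartheta=\lambda^2l_\sigma^2$. Put $\rho(t,x,x')=\E[\hat u(t,x)\hat u(t,x')]$. By It\^o's isometry and \eqref{E:low},
\[
\rho\ge Q\hat\nu\otimes Q\hat\nu+\vartheta\,\mathcal T\rho,
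\]
with equality for the PAM. Theorem~\ref{T:ex} and Lemma~\ref{L:T}, with $\eta=1$ and $\kappa$ large, show that $(\vartheta\mathcal T)^n|\rho|\to0$. Iterating, we obtain
\begin{equation}\label{E:FK}
\rho(t,x,x')\ge\iint_{U^2}\mathcal K_t(x,x';y,y')\,\hat\nu(\ud y)\hat\nu(\ud y'),
\end{equation}
again with equality for the PAM, where
\[
\mathcal K_t(x,x';y,y')=q_t(x,y)q_t(x',y')\,\big(\bE^t_{x,y}\otimes\bE^t_{x',y'}\big)\exp\Big(\vartheta\int_0^tf(X_s-X_s')\ud s\Big).
\]
This is the Feynman--Kac form of the correlation formula in \cite[Section 6]{CCL}.

(i) Let $T=\eta t/K$. We may assume that $\nu\ne0$, and we put
\[
\mathcal R=\frac{e^{C|x-x'|^2/T}\rho(t,x,x')}{Q_{(1-\eta)t}\hat\nu(x)\,Q_{(1-\eta)t}\hat\nu(x')},
\]
with $C$ large. Since $f\ge c$, \eqref{E:FK} and Lemma~\ref{L:time}(ii) give \eqref{E:lin}. For independent diffusions started at $x$ and $x'$, \eqref{E:FK} also gives
\[
\rho(t,x,x')\ge\bE\Big[\exp\Big(\vartheta\int_{T/2}^Tf(X_s-X_s')\ud s\Big)Q_{t-T}\hat\nu(X_T)\,Q_{t-T}\hat\nu(X_T')\Big].
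\]
Restrict both paths to the event of Lemma~\ref{L:conf}, with the same ball $B(x,r)$. The conditional mean of $|X_s-X_s'|$ is then at most $Cr$. Jensen's inequality and \eqref{E:end}, used at $x$ and at $x'$, give \eqref{E:ball}. We finish as in the proof of Theorem~\ref{T:low}.

(ii) The kernels $\mathcal K_t$ form a semigroup on $L^2(m\otimes m)$. Lemma~\ref{L:T} with Dirac masses shows that, for some $\kappa$ depending on $\vartheta$,
\[
q_t(x,y)q_t(x',y')\le\mathcal K_t(x,x';y,y')\le Ce^{2\kappa t}q_{2t}(x,y)q_{2t}(x',y').
\]
Thus $\mathcal K_{1/2}\asymp1$, with constants depending on $\vartheta$. For $t\ge1$, the factorization $\mathcal K_t=\mathcal K_{1/2}\mathcal K_{t-1}\mathcal K_{1/2}$ shows that the kernel $\mathcal K_t$ is uniformly comparable to the number $\langle1,\mathcal K_{t-1}1\rangle$. Since $m\otimes m$ is a probability measure, it is also uniformly comparable to the operator norm $\|\mathcal K_t\|$, which is finite.

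Replace $f$ by $f\wedge n$ in the definitions of $\mathcal K_t$ and $\Gamma$. For this bounded potential, the Feynman--Kac formula and the spectral theorem give $\|\mathcal K_t\|=e^{t(\Gamma(\lambda l_\sigma)+2\mu)}$. Both sides increase to their values for $f$ as $n\to\infty$, by monotone convergence. So the identity holds for $f$, and $\Gamma$ is finite. Substituting in \eqref{E:FK} proves (ii).\qed

\section{The case \texorpdfstring{$\beta>3/2$}{beta > 3/2}}\label{S:counter}

We prove Theorem~\ref{T:counter} by forcing fast bridges into a thin tube. For the Laplacian, the tube runs along a concave part of the boundary, and its width $t^{2/3}$ is the scale found by Ferrari and Spohn \cite{FS} for Brownian motion constrained by a curved barrier.

\subsection{Two models}

In both models, $U$ has coordinates $(\xi,y)\in(-1,1)\times U'$ in which $\mathscr L=-a(y)\partial_\xi^2-\mathcal A$, with $\mathcal A$ acting on $y$.
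\begin{enumerate}
\item[(a)] $U=(-1,1)\times U'$, where $U'$ is the unit ball of $\R^{d-1}$, $a(y)=1-\frac12|y|^\gamma$ and $\mathcal A=\Delta_y$.
\item[(b)] $d=2$, $\gamma=1$ and $\mathscr L=-\Delta$ on the sector with polar angle $\xi\in(-1,1)$ and radius $1+y$, where $y\in U'=(0,1)$. Here $a(y)=(1+y)^{-2}$ and $\mathcal A=\partial_y^2+(1+y)^{-1}\partial_y$.
\end{enumerate}
The coordinates are bi-Lipschitz, $1/4\le a\le1$, and $1-a(y)\ge|y|^\gamma/2$. With the boundary condition inherited from $\mathscr L$, the operator $\mathcal A$ is self-adjoint with respect to the measure $\ud y$ in (a), and $(1+y)\ud y$ in (b).

\subsection{Proof of Theorem~\ref{T:counter}}

Let $t$ be small, and put $k=1/(8t)$ and $\eps=k^{-2/(2+\gamma)}$. Then $k^2\eps^{2+\gamma}=1$, and $t/\eps\to0$ as $t\to0$.

\emph{Step 1: a transversal ground state.} Let $e_1<e_2$ be the first two eigenvalues of $H=-\mathcal A+k^2(1-a)$ on $U'$. Let $\psi>0$ be the normalized ground state, and let $\varrho$ be the probability measure with density $\psi^2$.

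After the substitution $y=\eps y'$, the operator $\eps^2H$ has potential $\eps^{-\gamma}(1-a(\eps y'))\ge|y'|^\gamma/2$. This potential converges locally uniformly to $|y'|^\gamma/2$ in (a), and to $2y'$ in (b). By the min--max principle, $\eps^2e_j$ converges to the $j$-th eigenvalue of the limiting Schr\"odinger operator on $\R^{d-1}$, respectively on $(0,\infty)$ with the given condition at $0$. Indeed, test functions of bounded support give the upper limit. The lower limit holds because normalized functions of bounded energy have uniformly small tails and are locally precompact in $L^2$.

The limiting operator has discrete spectrum and a simple lowest eigenvalue. Hence
\begin{equation}\label{E:gap}
e_2-e_1\ge c\eps^{-2},\qquad\int(1-a)\,\ud\varrho\le e_1/k^2\le C\eps^\gamma.
\end{equation}
In particular, $\operatorname{Var}_\varrho(a)\le C\eps^\gamma$ and $\varrho(|y|>M\eps)\le CM^{-\gamma}$.

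\emph{Step 2: an exponential tilt.} Let $Y$ be the killed or reflected diffusion generated by $\mathcal A$. Let $\xi_s=\int_0^s\sqrt{2a(Y_r)}\,\ud B_r$, where $B$ is an independent Brownian motion. By separation of variables, $G$ is the transition density of $(\xi,Y)$, with $\xi$ killed at $\pm1$ in the Dirichlet case and folded into $[-1,1]$ in the Neumann case.

Let $\nu_0$ be the measure on $U$ with density $e^{k\xi}\psi(y)$, and put $h(y)=e^{(k^2-e_1)t}\psi(y)$. We have
\[
\frac{e^{k\xi_t}\psi(Y_t)}{h(Y_0)}=\exp\Big(k\xi_t-k^2\!\int_0^ta(Y_s)\ud s\Big)\cdot\exp\Big(e_1t-k^2\!\int_0^t(1-a(Y_s))\ud s\Big)\frac{\psi(Y_t)}{\psi(Y_0)},
\]
where both sides are zero if $Y$ has been killed. The first factor is a Girsanov density given $Y$, and the second is the density of the ground state transform for $H$. Starting from $Y_0\sim\varrho$, their product thus defines a probability measure $\bP^*$. Under $\bP^*$, the process $Y$ is stationary and reversible with spectral gap $e_2-e_1$, and
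\[
\ud\xi_s=2ka(Y_s)\,\ud s+\sqrt{2a(Y_s)}\,\ud B_s^*,
\]
where $B^*$ is a Brownian motion independent of $Y$.

Folding does not increase $|\xi|$, and under the original law $\xi_t$ is symmetric given $Y$. Using $e^{k|\xi|}\le e^{k\xi}+e^{-k\xi}$, we get, for both boundary conditions,
\begin{equation}\label{E:Jh}
\int_UG(t,(0,y),z)\,\nu_0(\ud z)\le2h(y).
\end{equation}
For $F$ as in Lemma~\ref{L:test}, keeping only the paths with $\sup_{s\le t}|\xi_s|<1$ gives
\begin{equation}\label{E:JF}
\int\frac{\varrho(\ud y)}{h(y)}\int_UG^F(t,(0,y),z)\,\nu_0(\ud z)\ge\bE^*\Big[e^{\int_0^tF(t-s,\xi_s,Y_s)\ud s};\ \sup_{s\le t}|\xi_s|<1\Big].
\end{equation}

\emph{Step 3: longitudinal confinement.} Put $\bar a=\int a\,\ud\varrho$ and $\zeta_s=\xi_s-2k\bar as$. For $\ell\ge\eps$, let $\bQ$ be obtained from $\bP^*$ by adding the drift $-\zeta_s/\ell^2$ to $\xi$, leaving the law of $Y$ unchanged. Under $\bQ$, with a Brownian motion $\tilde B$,
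\[
\zeta_s=\int_0^se^{-(s-r)/\ell^2}\Big(2k(a(Y_r)-\bar a)\,\ud r+\sqrt{2a(Y_r)}\,\ud\tilde B_r\Big).
\]
By \eqref{E:gap}, $|\operatorname{Cov}(a(Y_r),a(Y_{r'}))|\le C\eps^\gamma e^{-c|r-r'|/\eps^2}$. Therefore
\begin{equation}\label{E:zeta}
\bE_{\bQ}\zeta_s^2\le Ck^2\eps^{\gamma}\eps^2\ell^2+C\ell^2\le C\ell^2.
\end{equation}
Fix a large constant $M$, and define the moving tube
\[
S_s=\{(\xi,y):\ y\in U',\ |y|\le M\eps,\ |\xi-2k\bar as|\le M\ell\}.
\]
We have $2k\bar as\le1/4$ for $s\le t$, so $S_s\subset U$ provided that $M\ell\le1/2$, which we assume. For small $t$, each of the following events has $\bQ$-probability at least $7/8$.
\begin{itemize}
\item The path $(\xi_s,Y_s)$ lies in $S_s$ for a total time of at least $t/2$. Indeed, by Step~1 and \eqref{E:zeta}, we may choose $M$ so that $\bQ((\xi_s,Y_s)\notin S_s)\le1/16$ for all $s$.
\item $\sup_{s\le t}|\xi_s|<1$. Indeed, the drift $2ka$ contributes at most $1/4$, while the supremum of the added drift and martingale terms has mean at most $C(t/\ell+\sqrt t)$, which tends to zero.
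\item $\log(\ud\bQ/\ud\bP^*)\le C(1+t/\ell^2)$. Indeed, the relative entropy equals $\bE_\bQ\int_0^t\zeta_s^2(4a(Y_s)\ell^4)^{-1}\ud s\le Ct/\ell^2$, and the negative part of the logarithm has $\bQ$-mean at most one.
\end{itemize}

\emph{Step 4: choice of the test function.} Let $g(t-s,\cdot)=A\mathbf 1_{S_s}/|S_s|$ and $I=\eps^{1-\beta}/\ell$. We have $|S_s|\asymp\ell\eps^{d-1}$, and
\[
\int_{S_s}f(z-z')\,\ud z'\asymp\eps^{d-\beta}\qquad\text{for }z\in S_s.
\]
For the lower bound, integrate over the part of $S_s$ within distance $C\eps$ of $z$. For the upper bound, integrate first over $\xi'\in\R$, using $\beta>1$, and then over $y'$, using $\beta<d$. It follows that $\|g\|_f^2\le CA^2tI$, and that $F(t-s,\cdot)\ge c\lambda l_\sigma AI$ on $S_s$.

Restricting to the intersection of the three events in Step~3, we see that the right-hand side of \eqref{E:JF} is at least
\[
\mathcal R:=c\exp\big(c\lambda l_\sigma AIt-Ct/\ell^2\big).
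\]
By \eqref{E:Jh} and \eqref{E:JF}, there is a point $x\in U$ with
\[
\int G^F(t,x,z)\,\nu_0(\ud z)\ge\frac{\mathcal R}2\int G(t,x,z)\,\nu_0(\ud z).
\]
Hence there is also a point $z\in U$ with $G^F(t,x,z)\ge\frac12\mathcal R\,G(t,x,z)$. Apply Lemma~\ref{L:test} with $\nu=\delta_z$ and $A=c_0(p-1)\lambda l_\sigma$, where $c_0$ is small. This gives
\[
\|u(t,x)\|_p\ge c\exp\Big(t\Big(\frac{c_2\vartheta\eps^{1-\beta}}\ell-\frac{C_2}{\ell^2}\Big)\Big)G(t,x,z),
\]
with constants $c_2,C_2$ that do not depend on $\ell$.

Finally, choose $\ell=(C_2+1)\eps^{\beta-1}/(c_2\vartheta)$. Since $1<\beta<2$, we have $\eps\le\ell\le1/(2M)$ for small $t$. The exponent becomes
\[
t/\ell^2\asymp\vartheta^2\,t\,\eps^{2-2\beta}\asymp\vartheta^2\,t^{1-\frac{4(\beta-1)}{2+\gamma}}=\vartheta^2t^{-\alpha}.
\]
This proves \eqref{E:counter} and completes the proof of Theorem~\ref{T:counter}.\qed

\end{document}
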